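\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\begin{document}
\title{Hypersurfaces with Many Nodes\\ in Projective Five--space and Seven--space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let $\mu_n(d)$ be the largest number of {\em nodes} (ordinary double points)
on a hypersurface of degree $d$ in the complex projective space $\PP_n$ all
of whose singularities are nodes. In this note I construct, for every
$d\geq 5$, such hypersurfaces $X_{2,d}\subset\PP_5$ and
$X_{3,d}\subset\PP_7$ which give
\[
    \mu_5(d)\geq\frac13\,d^5-O(d^4),\qquad
    \mu_7(d)\geq\frac{11}{40}\,d^7-O(d^6).
\]
They are defined over $\RR$, all their nodes are real, and the exact number
of nodes is given by formula (\ref{total}) below.

The best leading coefficients known to me in these dimensions were $5/16$
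and $35/128$. They come from Chmutov's sums of Chebyshev polynomials
(\cite{agv}, p.~419). The later hypersurfaces of Labs \cite{labs}, built from
the folding polynomials of type $B_2$, do not increase these coefficients.
So the Chebyshev hypersurfaces are not asymptotically extremal in $\PP_5$ or
in $\PP_7$. This does not determine the true growth of $\mu_5(d)$ and
$\mu_7(d)$. Together with Varchenko's bound \cite{varchenko}, what is now
known is
\begin{gather*}
    \frac13\leq\liminf_{d\to\infty}\frac{\mu_5(d)}{d^5}\leq
    \limsup_{d\to\infty}\frac{\mu_5(d)}{d^5}\leq\frac{841}{1920},\\
    \frac{11}{40}\leq\liminf_{d\to\infty}\frac{\mu_7(d)}{d^7}\leq
    \limsup_{d\to\infty}\frac{\mu_7(d)}{d^7}\leq\frac{259723}{645120}.
\end{gather*}

The closest earlier work is Chmutov's series of surfaces in $\PP_3$
\cite{chmutov}. He adds a Chebyshev polynomial to a folding polynomial of
type $A_2$, most of whose critical points lie on two levels. Here $A_2$ is
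replaced by $A_4$ and $A_6$; for folding polynomials in general see
\cite{hoffman}. In the usual grading these polynomials have far too few
critical points for their degree. In a suitable weighted grading, however,
they are nondegenerate at infinity, and a finite cover leads from the weighted
space back to ordinary space with no loss in the leading term. Multiplying
nodes by a finite cover is an idea of B.~Segre, see \cite{catanese}. The real
coordinates used below are the analogues of those of Breske, Labs and van
Straten \cite{breske} for $A_2$.

\section*{The Symmetric Groups}
Fix $m\in\{2,3\}$ and $d\geq 5$, and put $N=2m+1$. The group $S_N$ permutes
the coordinates of the torus
\[
    \left\{(x_1,\ldots,x_N)\in\CC^N\mid x_1\cdots x_N=1\right\}.
\]
The quotient is $\CC^{2m}$, with the elementary symmetric functions
$e_1,\ldots,e_{2m}$ as coordinates. A point of the quotient is the same as a
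polynomial
\[
    \chi(T)=\prod_{i=1}^N(T-x_i)=T^N-e_1T^{N-1}+\cdots+e_{2m}T-1 .
\]
The quotient map is locally biholomorphic wherever the $x_i$ are pairwise
distinct. Define a polynomial $P$ with integer coefficients by
\[
    P(e_1,\ldots,e_{2m})=(-1)^m\sum_{i=1}^N\left(x_i^d+x_i^{-d}\right).
\]

We need all critical points of $P$, including any on the discriminant, so we
differentiate with respect to $\chi$. Let $\chi$ be any monic polynomial, of
degree $n$, and let $\varphi$ be a rational function without poles at the
roots of $\chi$. For $u\in\CC[T]/(\chi)$ let $\rho(u)$ be the sum of the
residues of $u/\chi$ at these roots. This is the coefficient of $T^{n-1}$ in
the remainder of $u$ modulo $\chi$. The sum of the values of $\varphi$ at the
roots of $\chi$ is $\frac1{2\pi i}\oint\varphi\,\chi'/\chi\,dT$, taken over
small circles around the roots. If $\deg\eta<n$, the derivative of this sum
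in the direction $\eta$ is therefore
\begin{equation}\label{variation}
    \frac1{2\pi i}\oint\varphi\cdot\left(\frac{\eta}{\chi}\right)'dT
    =-\rho\left(\varphi'\eta\right).
\end{equation}

For $P$ take $\varphi=(-1)^m(T^d+T^{-d})$ and $\eta=T,\ldots,T^{N-1}$. Then
$\chi$ is critical if and only if $u=T^d-T^{-d}$ satisfies $\rho(uT^j)=0$
for $j=0,\ldots,N-2$. This holds if the remainder of $u$ is constant. If the
remainder has degree $k\geq1$, it fails for $j=N-1-k$. Writing the constant
as $t-t^{-1}$, we find that $\chi$ is a critical point of $P$ if and only if
\begin{equation}\label{divides}
    \chi\ \text{ divides }\ \left(T^d-t\right)\left(T^d+t^{-1}\right)
    \quad\text{for some }t\in\CC^*.
\end{equation}
Here $t^2\neq-1$. Otherwise all $x_i^d$ would equal $t$, so $t^N=1$, which is
impossible for odd $N$. Hence the polynomial on the right of (\ref{divides})
has simple roots, and no critical point of $P$ lies on the discriminant.

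After exchanging $t$ and $-t^{-1}$ if necessary, the roots of a critical
$\chi$ form two sets
\[
    A\subset\{x^d=t\},\quad |A|=m+1+l,\qquad
    B\subset\{x^d=-t^{-1}\},\quad |B|=m-l,
\]
with $0\leq l\leq m$. The data $l,t,A,B$ are determined by $\chi$. Conversely,
such data give a critical point as soon as the product of all elements of
$A\cup B$ is $1$. The $d$--th power of this product is $s^{2l+1}$, where
$s=(-1)^{m-l}t$. So at a critical point
\begin{equation}\label{value}
    P=(-1)^l(2l+1)\left(s+s^{-1}\right),\qquad s^{2l+1}=1 .
\end{equation}

Every critical point is nondegenerate. Indeed, near it we may use the
coordinates $x_i\exp(\theta_i)$ with $\sum\theta_i=0$, and the quadratic part
of $P$ is
\[
    (-1)^m\,\frac{d^2}{2}\left(t+t^{-1}\right)
    \left(\sum_{x_i\in A}\theta_i^2-\sum_{x_i\in B}\theta_i^2\right).
\]
We have $t+t^{-1}\neq0$. For the form in the last bracket, the orthogonal
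complement of the hyperplane $\sum\theta_i=0$ is spanned by the vector with
entries $1$ on $A$ and $-1$ on $B$. This vector is not in the hyperplane,
because $|A|\neq|B|$.

Now let $\Sigma_c$ be the set of critical points of $P$ with value $c$, for
$c=2,3$. As $s+s^{-1}$ is an algebraic integer, (\ref{value}) shows that
$2l+1$ divides $c$ at such a point. Thus:
\begin{itemize}
\item $\Sigma_2$ consists of the critical points with $l=0$ and $s=1$.
\item $\Sigma_3$ consists of the critical points with $l=1$ and $s$ one of
      the two primitive cube roots of unity.
\end{itemize}
In these cases $(|A|,|B|)$ is one of $(3,2)$, $(4,1)$, $(4,3)$, $(5,2)$, so
there are integers $\alpha,\beta$ with $\alpha|A|+\beta|B|=1$. Fix $l$ and
$s$. For arbitrary subsets $A,B$ of the prescribed sizes, the product of the
elements of $A\cup B$ is a $d$--th root of unity. If $\zeta^d=1$, passing to
$(\zeta^\alpha A,\zeta^\beta B)$ multiplies this product by $\zeta$. So
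exactly one pair in $d$ has product $1$, and
\begin{equation}\label{levels}
    |\Sigma_2|=\frac1d\binom{d}{m+1}\binom{d}{m},\qquad
    |\Sigma_3|=\frac2d\binom{d}{m+2}\binom{d}{m-1}.
\end{equation}

\section*{The Construction of $X_{m,d}$}
The first step is to choose a grading. Give $e_j$ the weight $\min(j,N-j)$.
As a polynomial in $e_1,\ldots,e_N$, the power sum $\sum x_i^d$ is homogeneous
of degree $d$ when $e_j$ has weight $j$. The new weights agree with these for
$j\leq m$ and are smaller for $j>m$. So in the new grading $\sum x_i^d$ has
degree $d$, and its leading part arises by setting $e_j=0$ for $j>m$. This
leading part is $h(e_1,\ldots,e_m)$, where $h$ expresses the $d$--th power sum
of $m$ variables in their elementary symmetric functions. Inverting all $x_i$
exchanges $e_j$ and $e_{N-j}$. Therefore $P$ has weighted degree $d$, with
leading part
\[
    H=(-1)^m\bigl(h(e_1,\ldots,e_m)+h(e_{N-1},\ldots,e_{N-m})\bigr).
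\]

The second step is to choose real coordinates. For $j=1,\ldots,m$ put
\[
    e_j=a_j+\sqrt{-1}\,b_j,\qquad e_{N-j}=a_j-\sqrt{-1}\,b_j ,
\]
so that $a_j$ and $b_j$ have weight $j$. The polynomial $P$ has integer
coefficients and is invariant under the simultaneous exchange of all $e_j$
with $e_{N-j}$. Hence it is a real polynomial in the $a_j,b_j$. At a point of
$\Sigma=\Sigma_2\cup\Sigma_3$ all $x_i$ are roots of unity, which gives
$e_{N-j}=\overline{e_j}$ and $|e_j|<2^N$. So in the new coordinates $\Sigma$
lies in the real cube $(-2^N,2^N)^{2m}$. From now on $P$ and $H$ are written
in these coordinates.

The third step is the cover. Let $V$ be the complex vector space of
polynomial maps
\[
    g\colon\CC^{2m}\longrightarrow\CC^{2m},\qquad
    y\longmapsto\bigl(a_1(y),b_1(y),\ldots,a_m(y),b_m(y)\bigr)
\]
with $\deg a_j\leq j$ and $\deg b_j\leq j$, and let $V_\RR$ be the set of
those with real coefficients. Denote by $G$ the map obtained from $g$ by
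keeping only the terms of degree $j$ in $a_j$ and $b_j$. Then $P\circ g$ has
ordinary degree at most $d$, and its part of degree $d$ is $H\circ G$.

Let $U\subset V_\RR$ be the set of those $g$ for which every point of $\Sigma$
has at least $(m!)^2$ real preimages with nonzero Jacobian determinant. It is
open in the euclidean topology, by the implicit function theorem. Let $C_j$ be
the Chebyshev polynomial, $C_j(\cos\theta)=\cos j\theta$. It takes each value
in $(-1,1)$ at $j$ distinct real points, so $U$ contains
\[
    g_0(y)=2^N\bigl(C_1(y_1),C_1(y_2),C_2(y_3),C_2(y_4),\ldots,
    C_m(y_{2m-1}),C_m(y_{2m})\bigr).
\]

For $g\in U$ set
\[
    F(y,z)=2\,P\bigl(g(y)\bigr)-5-C_d(z),
\]
and let $X_{m,d}\subset\PP_{2m+1}$ be the projective closure of $\{F=0\}$. It
is a real hypersurface of degree $d$. The critical points of $C_d$ are real
and nondegenerate. Of these, $\lfloor d/2\rfloor$ have the value $-1$ and
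$\lfloor(d-1)/2\rfloor$ have the value $1$. The preimages of $\Sigma_2$ and
$\Sigma_3$ which occur in the definition of $U$ are nondegenerate critical
points of $2\,P\circ g-5$, with values $-1$ and $1$ respectively. Each pair of
critical points with equal values is a real node of $X_{m,d}$. By
(\ref{levels}) we obtain
\begin{equation}\label{total}
    \nu_m(d)=\frac{(m!)^2}{d}\left(
    \left\lfloor\frac d2\right\rfloor\binom{d}{m+1}\binom{d}{m}
    +2\left\lfloor\frac{d-1}2\right\rfloor\binom{d}{m+2}\binom{d}{m-1}\right)
\end{equation}
real nodes.

\section*{$X_{m,d}$ has no further singularities}
It remains to choose $g\in U$ so that these nodes are the only singular
points. This needs two lemmas. The first is the known fact that $h$ has an
isolated singularity (compare Gepner \cite{gepner}), and the second is a
standard argument of Bertini type.
\begin{lemma}\label{top}
    $H$ has no critical point outside the origin.
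\end{lemma}
\noindent{\bf Proof:}\
The two summands of $H$ involve disjoint sets of the variables $e_j$, so it is
enough to treat $h$. Apply (\ref{variation}) with $n=m$, $\varphi=T^d$ and
$\eta=1,T,\ldots,T^{m-1}$. At a critical point $\chi$ of $h$ we get
$\rho(T^{d-1}T^j)=0$ for $j=0,\ldots,m-1$. A nonzero remainder of $T^{d-1}$,
of degree $k$, would violate this for $j=m-1-k$. So $\chi$ divides $T^{d-1}$,
which means $e_1=\cdots=e_m=0$.\hfill$\Box$

\begin{lemma}\label{bertini}
    Let $W$ be a finite dimensional vector space of polynomial maps
    $\CC^n\to\CC^n$. Let $\Omega\subset\CC^n$ be a Zariski open set such that
    evaluation at each $y\in\Omega$ maps $W$ onto $\CC^n$, and let $R$ be a
    polynomial on $\CC^n$. Then for all $g$ in a dense Zariski open subset of
    $W$ the following holds: if $y\in\Omega$ is a critical point of $R\circ g$
    with value $0$, then $g(y)$ is a critical point of $R$.
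\end{lemma}
\noindent{\bf Proof:}\
Put $\Phi(g,y)=R(g(y))$. Let $Z\subset W\times\Omega$ be the set where
$\Phi=0$ and $g(y)$ is not a critical point of $R$. On $Z$ the partial
differential $d_g\Phi$ is nonzero, so $Z$ is smooth with tangent space
$\ker d\Phi$. By generic smoothness, the projection $Z\to W$ is a submersion
over a dense Zariski open subset of $W$. At a point $(g,y)\in Z$ above this
subset, $\ker d\Phi$ maps onto $W$. If $d_y\Phi$ were zero, its image would be
the proper subspace $\ker d_g\Phi$. So $y$ is not a critical point of
$R\circ g$.\hfill$\Box$
\medskip

Now consider the following conditions on $g\in V$:
\begin{itemize}
\item[(a)] $G(y)\neq0$ for all $y\neq0$.
\item[(b)] If $y\neq0$ is a critical point of $H\circ G$ with value $0$, then
      $G(y)$ is a critical point of $H$.
\item[(c)] Every critical point of $P\circ g$ with value $2$ or $3$ is mapped
      into $\Sigma$.
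\end{itemize}
Condition (a) is the nonvanishing of a resultant, and $g_0$ satisfies it. For
(b) apply Lemma~\ref{bertini} to the space of all $G$, with
$\Omega=\CC^{2m}\setminus\{0\}$ and $R=H$. For (c) apply it to $V$, which
contains the constant maps, with $\Omega=\CC^{2m}$ and with $R=P-2$ and
$R=P-3$. So all three conditions hold on a dense Zariski open subset of $V$.
This subset meets $U$, since a nonempty open subset of $V_\RR$ is Zariski
dense in $V$. Choose $g$ in the intersection.

A singular point of $X_{m,d}$ at infinity would be a critical point
$(y,z)\neq0$ of the leading form $2\,H(G(y))-2^{d-1}z^d$ of $F$. Then $z=0$,
and $y\neq0$ is a critical point of $H\circ G$, with value $0$ by Euler's
formula. By (b) and Lemma~\ref{top} this gives $G(y)=0$, which contradicts
(a).

At a singular point $(y,z)$ in the affine part, $z$ is a critical point of
$C_d$. Hence $y$ is a critical point of $P\circ g$ with value $2$ or $3$, and
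$g(y)\in\Sigma$ by (c). By (a), the equations of a fibre of $g$ have no
solution at infinity. So by B\'ezout's theorem each fibre has at most $(m!)^2$
points. As $g\in U$, the point $y$ is one of the real preimages already
counted. Thus the singular locus of $X_{m,d}$ consists of exactly $\nu_m(d)$
nodes, all of them real. Written out, formula (\ref{total}) gives
\begin{align*}
    \mu_5(d)&\geq\frac{d(d-1)(d-2)}{3}
      \left((d-1)\left\lfloor\frac d2\right\rfloor
      +(d-3)\left\lfloor\frac{d-1}2\right\rfloor\right)
      =\frac13\,d^5+O(d^4),\\[1ex]
    \mu_7(d)&\geq\frac{d(d-1)^2(d-2)(d-3)}{20}
      \left(5(d-2)\left\lfloor\frac d2\right\rfloor
      +6(d-4)\left\lfloor\frac{d-1}2\right\rfloor\right)\\
      &=\frac{11}{40}\,d^7+O(d^6).
\end{align*}

\end{document}
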